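\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=red]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Xreg}{X^{\mathrm{reg}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of the flexibility criterion]{A short proof of the flexibility criterion for affine horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaifullin--Kikteva criterion for flexibility of a possibly non-normal affine complexity-zero horospherical variety. The required locally nilpotent derivations are found among the homogeneous components of arbitrary vector fields. We also show by an example that one condition of the criterion has to be imposed on functions on the regular locus, and not only on functions on the whole variety.
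\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field $\KK$ is algebraically closed and has characteristic zero. A regular point $x$ of an irreducible affine variety $X$ is \textit{flexible} if the velocity vectors at $x$ of all actions of the additive group $\Ga$ on $X$ span $\mathrm T_xX$. The variety is \textit{flexible} if this holds on the whole regular locus $\Xreg$. The notion owes its interest to~\cite[Theorem~0.1]{AFKKZ}: in dimension at least two, flexibility means that the group $\SAut(X)$ generated by all $\Ga$-actions is infinitely transitive on $\Xreg$.

We are concerned with affine \textit{complexity-zero horospherical varieties}. On such a variety a connected linear algebraic group $G$ has an open orbit whose stabilizers contain maximal unipotent subgroups of $G$. Their flexibility was settled for normal toric varieties and cones over flag varieties in~\cite{AKZ}, for semisimple $G$ in~\cite{Sh1}, for normal varieties in~\cite{GSh}, and for non-normal toric varieties in~\cite{BG}. The general criterion is due to Gaifullin and Kikteva~\cite[Theorem~4.1]{GK}: $X$ is flexible if and only if its \textit{regularity cone} has full dimension, and if and only if all invertible functions on $\Xreg$ are constant. Their proof computes the algebra $\KK[\Xreg]$, obtains locally nilpotent derivations from~\cite[Proposition~3]{GSh}, identifies their degrees as Demazure roots using~\cite{BGS}, shifts these roots into the Weyl chamber, and builds new derivations of the shifted degrees.

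The criterion in terms of invertible functions has since been extended to spherical varieties by Shafarevich~\cite{Sh2}, who in the non-normal case uses a theorem of Avdeev and Zhgoon~\cite{AZ}; see also~\cite{TZ}. There the local structure theorem and Luna's slice theorem show that $G$ and $\SAut(X)$ together are transitive on $\Xreg$. An argument of Timashev~\cite[Proposition~6]{Sh2} then fibres $\Xreg$ over a torus, the fibres being $\SAut(X)$-orbits. For horospherical varieties, \cite[Proposition~3]{GSh} can replace the first step. Either way, this route needs the results of~\cite{AFKKZ} that $\SAut(X)$-orbits are locally closed and that an open one consists of flexible points, and the regularity cone has to be treated separately.

The proof given here, see Theorem~\ref{thmcrit}, uses none of these results. Besides textbook facts, it needs only the description of $\KK[X]$ and of the $G$-orbits from~\cite{PV}, which is already required to state the criterion. It rests on two observations. First, an arbitrary vector field that is not tangent to a given orbit has a locally nilpotent homogeneous component that is not tangent to it either (Lemma~\ref{lemmove}). Second, for an orbit of codimension one this component is proportional to the Euler field of the grading, by a count of transcendence degrees (Lemma~\ref{lemeuler}). So no derivation has to be constructed.

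Several ideas are borrowed. The grading attached to an orbit and the passage from one flexible point to all regular points come from~\cite{GSh}. The statement of Lemma~\ref{lemmove} is essentially a case of~\cite[Proposition~3]{GSh}, which is proved there by extending derivations from a subalgebra degree by degree. The comparison of $\Ga$-directions with torus directions on the open orbit follows~\cite{BG,GK}. For normal varieties, $\Ga$-actions along the orbits of a one-dimensional torus fixing a divisor appear in~\cite{A}.

One point in the statement needs correction. Condition~(3) of~\cite[Theorem~4.1]{GK} is worded for functions in $\KK[X]$, whereas the proof there treats it as the equality $\KK[\Xreg]^\times=\KK^\times$. We prove the theorem with the latter meaning, which is also the one in~\cite{Sh2}. The literal condition follows from flexibility but does not imply it; see Example~\ref{exam}.

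\section{Preliminaries}

\subsection{Locally nilpotent derivations}\label{subsectlnd}

Let $X$ be an irreducible affine variety and $A=\KK[X]$. We regard a derivation $\delta$ of $A$ as a vector field, with value $\delta_x\colon f\mapsto\delta(f)(x)$ at $x\in X$. If $x\in\Xreg$, then every vector in $\mathrm T_xX$ is the value of a derivation of $A$. Indeed, the partial derivatives with respect to local parameters are derivations of the local ring at $x$, and they preserve $A$ after multiplication by a common denominator that does not vanish at $x$.

A derivation $\delta$ is \textit{locally nilpotent} (an LND) if each element of $A$ is killed by some power of $\delta$. The LNDs are exactly the velocity fields of $\Ga$-actions; see~\cite[Section~1.5]{Fr}. If such an action preserves a closed subset, then its LND preserves the ideal of this subset. Put
$$W_x=\mathrm{span}\{\delta_x\mid \delta \text{ is an LND of } A\}\subseteq \mathrm T_xX,\qquad Y=\{x\in X\mid \dim W_x<\dim X\}.$$
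A regular point is flexible if and only if it lies outside $Y$. The set $Y$ is closed, since in an embedding $X\subseteq\mathbb A^n$ it is given by the vanishing of minors. It is $\Aut(X)$-stable, since a conjugate of an LND is an LND.

Finally, if $A$ is $\ZZ$-graded, then every derivation of $A$ is a finite sum of homogeneous derivations, its \textit{homogeneous components}.

\subsection{Horospherical varieties}\label{subsecthor}

From now on $X$ is an affine complexity-zero horospherical $G$-variety. The unipotent radical of $G$ lies in every maximal unipotent subgroup and so acts trivially. We therefore take $G$ reductive. Fix a Borel subgroup $B$ and a maximal torus $T\subseteq B$. For a character $\Lambda$ of $B$ let
$$S_\Lambda=\{f\in\KK[G]\mid f(gb)=\Lambda(b)f(g)\text{ for all }g\in G,\ b\in B\}.$$
These spaces are stable under left translations, their sum is direct, and $S_\Lambda S_{\Lambda'}\subseteq S_{\Lambda+\Lambda'}$. The space $S_\Lambda$ is nonzero exactly when $\Lambda$ is dominant. We use two results of Vinberg and Popov~\cite{PV}.

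\begin{enumerate}
\item[(H1)] As a $G$-algebra, $A=\bigoplus_{\Lambda\in\mathfrak F}S_\Lambda\subseteq\KK[G]$ for a finitely generated monoid $\mathfrak F$ of dominant weights.
\end{enumerate}
Let $M=\ZZ\mathfrak F$ and $N=\mathrm{Hom}(M,\ZZ)$, and let $M_\QQ$ and $N_\QQ$ be the associated rational vector spaces. Denote by $\sigma\subseteq N_\QQ$ the strictly convex cone dual to $\QQ_{\geq0}\mathfrak F$.
\begin{enumerate}
\item[(H2)] There is a bijection $\tau\mapsto O_\tau$ from the faces of $\sigma$ to the $G$-orbits in $X$ such that the ideal of $\overline{O_\tau}$ is $I_\tau=\bigoplus_{\Lambda\in\mathfrak F\setminus\tau^\perp}S_\Lambda$.
\end{enumerate}

The open orbit $\mathcal O$ corresponds to $\tau=\{0\}$. As there are finitely many orbits, every irreducible closed $G$-stable subset has the form $\overline{O_\tau}$, and if it meets $\Xreg$, then $O_\tau\subseteq\Xreg$. If its codimension is one, then $\tau$ is an extremal ray. Otherwise an extremal ray $\rho\subsetneq\tau$ would give a chain of prime ideals $0\subsetneq I_\rho\subsetneq I_\tau$.

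Let $\theta\subseteq N_\QQ$ be the cone dual to the intersection of $M_\QQ$ with the dominant Weyl chamber. The chamber is cut out by the simple coroots, so $\theta$ is generated by their restrictions to $M$.

\section{LNDs on affine horospherical varieties}

\begin{definition}[{\cite[Definition~3.1]{GK}}]
Call an extremal ray $\rho$ of $\sigma$ \textit{significant} if $O_\rho\subseteq\Xreg$ and $\dim O_\rho=\dim X-1$. The significant rays together with $\theta$ generate the \textit{regularity cone} $\gamma\subseteq N_\QQ$.
\end{definition}

Each $v\in N$ defines a $\ZZ$-grading of the algebra $\bigoplus_{\Lambda\in M}S_\Lambda$ and of its subalgebra $A$, in which $S_\Lambda$ has degree $\langle\Lambda,v\rangle$. We call it the \textit{$v$-grading}. If $v$ lies in the relative interior of a face $\tau$ of $\sigma$, then (H2) gives
\begin{equation}\label{eqgrading}
A=\bigoplus_{i\geq0}A_i,\qquad I_\tau=\bigoplus_{i>0}A_i,\qquad A_0\cong\KK[\overline{O_\tau}].
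\end{equation}

\begin{lemma}\label{lemmove}
Let $\tau$ be a nonzero face of $\sigma$ with $O_\tau\subseteq\Xreg$, and let $v\in N$ lie in its relative interior. Then $A$ has an LND $\delta$, homogeneous of negative degree in the $v$-grading, such that $\delta(I_\tau)\not\subseteq I_\tau$.
\end{lemma}
\begin{proof}
Take $z\in O_\tau$. Since $z$ is regular and $\dim O_\tau<\dim X$, some derivation of $A$ has its value at $z$ outside $\mathrm T_zO_\tau$. This derivation does not preserve $I_\tau$, so one of its homogeneous components $\delta$ does not preserve $I_\tau$. By~\eqref{eqgrading}, derivations of non-negative degree do preserve $I_\tau$. Hence $\deg\delta<0$. As $A$ has no components of negative degree, $\delta$ is locally nilpotent.
\end{proof}

For $v\in N_\QQ$ define the \textit{Euler derivation} $E^v$ of $A$ by $E^v(f)=\langle\Lambda,v\rangle f$ for $f\in S_\Lambda$. It depends linearly on $v$ and commutes with $G$. The inclusion $A\subseteq\KK[G]$ determines a point $o\in\mathcal O$ such that $f(g\cdot o)=f(g)$ for all $f\in A$ and $g\in G$. If $\lambda\colon\KK^\times\to T$ is a one-parameter subgroup and $f\in S_\Lambda\subseteq A$, then $f(\lambda(t)\cdot o)=t^{\langle\Lambda,\lambda\rangle}f(o)$. Thus
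\begin{equation}\label{eqtorus}
\frac{d}{dt}\Big|_{t=1}\lambda(t)\cdot o=E^v_o,\qquad\text{where } v=\lambda|_M\in N.
\end{equation}

\begin{lemma}\label{lemeuler}
We have $E^v_o\in W_o$ for every $v$ in the linear span of $\gamma$.
\end{lemma}
\begin{proof}
It is enough to consider generators of $\gamma$. Let $v$ be the restriction of a coroot. The coroot factors through a homomorphism $\mathrm{SL}_2\to G$, and $\mathfrak{sl}_2$ is spanned by nilpotent matrices, which are tangent to $\Ga$-subgroups. So $E^v_o\in W_o$ by~\eqref{eqtorus}.

Now let $v\in N$ generate a significant ray, and let $\delta\neq0$ be the LND given by Lemma~\ref{lemmove}. Both $\delta$ and $E^v$ vanish on $A_0$, which has transcendence degree $\dim X-1$ by~\eqref{eqgrading}. The derivations of $\KK(X)$ vanishing on $A_0$ therefore form a one-dimensional space over $\KK(X)$, and $E^v=h\delta$ for some $h\in\KK(X)$. Hence $E^v_x\in W_x$ at a point $x\in\mathcal O$ where $h$ is defined. Translating $x$ to $o$ by an element of $G$, we get $E^v_o\in W_o$.
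\end{proof}

\section{Main results}

\begin{theorem}[Gaifullin--Kikteva]\label{thmcrit}
For an affine complexity-zero horospherical variety $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is flexible;
\item the regularity cone $\gamma$ lies in no hyperplane of $N_\QQ$;
\item every non-constant function $f\in\KK[\Xreg]$ has a zero in $\Xreg$.
\end{enumerate}
\end{theorem}
\begin{proof}
(2)$\implies$(1) The orbit of $o$ is open, so $\mathrm T_oX$ is spanned by the velocity vectors of the root subgroups of $G$ and of the one-parameter subgroups of $T$. The former lie in $W_o$ by definition, and the latter by~\eqref{eqtorus} and Lemma~\ref{lemeuler}. Thus $o$ does not belong to the closed $\Aut(X)$-stable set $Y$ of Section~\ref{subsectlnd}.

Suppose that an irreducible component $Z$ of $Y$ meets $\Xreg$. Every connected algebraic group acting on $X$ preserves $Z$. Applied to $G$, this gives $Z=\overline{O_\tau}$ with $O_\tau\subseteq\Xreg$, and $\tau\neq\{0\}$ because $o\notin Z$. Applied to $\Ga$-actions, it shows that all LNDs preserve $I_\tau$, contrary to Lemma~\ref{lemmove}. So $Y\cap\Xreg=\varnothing$, that is, $X$ is flexible.

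(1)$\implies$(3) This step is standard; compare~\cite[Lemma~4]{BG}. Let $f\in\KK[\Xreg]$ have no zeros. A polynomial in one variable without zeros is constant, so $f$ is constant on every $\Ga$-orbit in $\Xreg$. Hence $d_xf$ vanishes on $W_x=\mathrm T_xX$ for all $x\in\Xreg$, and $f$ is constant.

(3)$\implies$(2) Suppose that a nonzero $m\in M$ is orthogonal to $\gamma$. Being orthogonal to all coroots, $m$ extends to a nontrivial character $\chi$ of $G$, and $\chi\in S_m$. Write $m=\Lambda-\Lambda'$ with $\Lambda,\Lambda'\in\mathfrak F$. Then $\chi S_{\Lambda'}\subseteq S_\Lambda$, so $\chi$ is a non-constant $G$-semi-invariant element of $\KK(X)$.

By~(3), $\chi$ is not invertible on the smooth variety $\Xreg$, so its divisor there is nonzero. The closure of a component of this divisor is $G$-stable, hence equals $\overline{O_\rho}$ for a significant ray $\rho$; see Section~\ref{subsecthor}. Replacing $m$ by $-m$ if necessary, we may assume that $\chi$ vanishes along $\overline{O_\rho}$. This means that $\chi q=p$ for some $p\in I_\rho$ and $q\in A\setminus I_\rho$. Consider the $v$-grading, where $v\in N$ generates $\rho$. By~\eqref{eqgrading}, the components of degree zero satisfy $p_0=0$ and $q_0\neq0$. But $\chi$ has degree $\langle m,v\rangle=0$, so $\chi q_0=p_0$, a contradiction.
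\end{proof}

The conditions of the theorem obviously imply the literal form of condition~(3) in~\cite[Theorem~4.1]{GK}:
\begin{enumerate}
\item[$(3')$] every non-constant function $f\in\KK[X]$ has a zero in $\Xreg$.
\end{enumerate}
For normal $X$ we have $\KK[\Xreg]=\KK[X]$, so (3) and $(3')$ coincide. In general an invertible function on $\Xreg$ may have both zeros and poles along singular divisors, and then $(3')$ does not detect it. We end with an example. Since it is toric, it also applies to the similar wording in~\cite[Corollary~1]{BG}.

\begin{example}\label{exam}
Let $A\subseteq\KK[a,b,c,d]$ be spanned by the monomials
$$a^ib^jc^kd^l\quad\text{with}\quad i+j=k+l,\quad i\neq1,\quad j\neq1.$$
This is the algebra of invariants of a $\KK^\times$-action on $\KK[a^2,a^3,b^2,b^3,c,d]$, so it is finitely generated, and $X=\mathrm{Spec}\,A$ is a toric threefold. We have $\theta=\{0\}$, and $\sigma$ has four extremal rays $\rho_a,\rho_b,\rho_c,\rho_d$, generated by the linear functions $i,j,k,l$ respectively.

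Put $s=ac$, $t=b/a$, and $u=d/c$. The monomial above equals $s^{i+j}t^ju^l$, whence
$$A[(a^2c^2)^{-1}]=\KK[s^{\pm1},t^2,t^3,u].$$
This chart is the product of $\KK^\times$, a cuspidal cubic, and a line. In it $\overline{O_{\rho_b}}$ is given by $t^2=t^3=0$, and $\overline{O_{\rho_d}}$ by $u=0$. So $\rho_d$ is significant and $\rho_b$ is not. By the symmetries $a\leftrightarrow b$ and $c\leftrightarrow d$, the ray $\rho_c$ is significant and $\rho_a$ is not. Thus $\gamma=\rho_c+\rho_d$ has dimension two, and $X$ is not flexible. The corresponding invertible function on $\Xreg$ is $b/a$.

Nevertheless, $(3')$ holds. Let $f\in A$ have no zeros in $\Xreg$. It is invertible on the open torus, so it is a scalar multiple of a monomial $a^ib^jc^kd^l\in A$. It does not vanish on $O_{\rho_c}$ or on $O_{\rho_d}$, so $k=l=0$. Then $i=j=0$, and $f$ is constant.
\end{example}

\begin{thebibliography}{99}

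\bibitem{A} I.~Arzhantsev. \textit{Limit points and additive group actions}. arXiv:2102.11330.

\bibitem{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg. \textit{Flexible varieties and automorphism groups}. Duke Math. J. \textbf{162} (2013), no.~4, 767--823.

\bibitem{AKZ} I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg. \textit{Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity}. Sb. Math. \textbf{203} (2012), no.~7, 923--949.

\bibitem{AZ} R.~Avdeev and V.~Zhgoon. \textit{Connecting orbits in quasiaffine spherical varieties via $B$-root subgroups}. arXiv:2512.09906.

\bibitem{BG} I.~Boldyrev and S.~Gaifullin. \textit{Automorphisms of nonnormal toric varieties}. Math. Notes \textbf{110} (2021), 872--886. Numbering and wording are cited from arXiv:2012.03346.

\bibitem{BGS} V.~Borovik, S.~Gaifullin, and A.~Shafarevich. \textit{On orbits of automorphism groups on horospherical varieties}. Math. Nachr. \textbf{297} (2024), no.~9, 3174--3183.

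\bibitem{Fr} G.~Freudenburg. \textit{Algebraic theory of locally nilpotent derivations}. Second edition. Encyclopaedia Math. Sci., vol.~136, Springer, Berlin, 2017.

\bibitem{GK} S.~Gaifullin and V.~Kikteva. \textit{Flexibility criterion for affine horospherical varieties}. Results Math. \textbf{81} (2026), no.~5, Art.~146. Numbering and wording are cited from arXiv:2511.18219 (November 2025).

\bibitem{GSh} S.~Gaifullin and A.~Shafarevich. \textit{Flexibility of normal affine horospherical varieties}. Proc. Amer. Math. Soc. \textbf{147} (2019), no.~8, 3317--3330.

\bibitem{Sh1} A.~Shafarevich. \textit{Flexibility of affine horospherical varieties of semisimple groups}. Sb. Math. \textbf{208} (2017), no.~2, 285--310.

\bibitem{Sh2} A.~Shafarevich. \textit{Flexibility of affine spherical varieties}. arXiv:2512.07031.

\bibitem{TZ} D.~Timashev and V.~Zhgoon. \textit{Connecting orbits in spherical varieties over arbitrary fields via one-parameter subgroups}. arXiv:2612.18919.

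\bibitem{PV} E.~Vinberg and V.~Popov. \textit{On a class of quasihomogeneous affine varieties}. Math. USSR-Izv. \textbf{6} (1972), no.~4, 743--758.

\end{thebibliography}
\end{document}
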